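\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp conditions for prescribing the defect in the chain rule\\ for the divergence of Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

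\begin{document}
\maketitle

\begin{abstract}
Let $d\ge3$ and let $\beta$ grow at most linearly. We show that every $T=\dv h$, $h\in L^1(\T^d)$, equals $\dv(\beta(\rho)u)$ for some $\rho\in L^p$ and $u\in W^{1,q}\cap L^{p'}$ with $\dv u=\dv(\rho u)=0$ if and only if two conditions hold: $\beta(\xi)/\xi$ has no limit at infinity, and $1/p+1/q>1+1/(d-1)$ or $(p,q)=(1,d-1)$. We also characterize when $\rho$ can be taken positive. For this class of defects, the range $1/p+1/q>1+1/d$ conjectured by Buck and Modena is therefore false. For defects $T\in L^p$ of zero mean, and the maps $\beta$ that they consider, we lower the threshold to $1+1/((d-1)p)$. This is optimal, and above it a single continuous vector field produces all such defects for all such $\beta$.
\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:system}
\dv u=0,\qquad \dv(\rho u)=0,\qquad \dv(\beta(\rho)u)=T
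\end{equation}
for a vector field $u$ and a density $\rho$ on the flat torus $\T^d$, where $\beta:\R\to\R$ is given. For smooth data the chain rule forces $T=0$. In general $T$ is called the \emph{renormalization defect}. Given $p,q\in[1,\infty)$, we say that $T$ is \emph{attained} if \eqref{eq:system} has a distributional solution with
\[
\rho\in L^p(\T^d),\qquad u\in W^{1,q}(\T^d;\R^d)\cap L^{p'}(\T^d;\R^d).
\]

\smallskip
\textbf{Q}: \emph{For which $p$, $q$ and $\beta$ is every distribution in a given class attained?}
\smallskip

If $\beta$ grows at most linearly, every attained defect lies in $\X:=\{\dv h: h\in L^1(\T^d;\R^d)\}$, so $\X$ is the largest class one can consider.

By the theory of DiPerna and Lions \cite{DL}, only $T=0$ is attained when $1/p+1/q\le1$. For $BV$ fields see \cite{Amb,ADM,BB}. Crippa, Gusev, Spirito and Wiedemann \cite{CGSW} were the first to prescribe the defect, using bounded fields with no control on their derivatives. For Sobolev fields, the best result we know of is the following.

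\begin{thm}[Buck and Modena {\cite[Theorem 1.3]{BM}}]\label{thm:BM}
Let $d\ge3$, $p>1$ and $1/p+1/q>1+1/(d-1)$. Let $\beta$ be smooth and Lipschitz, with $D|\xi|\le\beta(\xi)\le C|\xi|$ for large $|\xi|$, where $C,D>0$. Then every $T\in\X$ is attained.
\end{thm}

They conjectured \cite[Conjecture 1.2]{BM} that $1/(d-1)$ can be replaced by $1/d$, under suitable assumptions on $\beta$ and $T$, and that $\rho$ can sometimes be taken positive. They also left open the case $p=1$ and the role of the lower bound on $\beta$.

The conjecture was motivated by the transport equation. In $n$ space dimensions, convex integration gives non-uniqueness when $1/p+1/q>1+1/n$ \cite{MSz,MSa,BCD}. The threshold for that problem is now known to be $1+1/(np)$. Bru\`e, Colombo and Kumar \cite{BCK} proved non-uniqueness above it. Uniqueness below it is due to Bru\`e, Colombo and De Lellis \cite{BCD} for nonnegative solutions, and to Colombo and Sorella \cite{CS} and Huysmans \cite{Huy} for signed ones. These counterexamples produce some nonzero defect, but do not prescribe it.

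Our first theorem answers Q completely for the class $\X$.

\begin{thm}\label{thm:A}
Let $d\ge3$ and $p,q\in[1,\infty)$. Let $\beta$ be a Borel function with $|\beta(\xi)|\le C(1+|\xi|)$. Every $T\in\X$ is attained if and only if
\begin{equation}\label{eq:rangeA}
\frac1p+\frac1q>1+\frac1{d-1}\qquad\text{or}\qquad (p,q)=(1,d-1),
\end{equation}
and $\beta(\xi)/\xi$ has no limit as $|\xi|\to\infty$.

Every $T\in\X$ is attained with $\rho\ge0$ if and only if \eqref{eq:rangeA} holds and $\beta(\xi)/\xi$ has no limit as $\xi\to+\infty$. In that case one can take $\rho\ge1$.
\end{thm}

The necessity of \eqref{eq:rangeA} comes from an obstruction that involves only the third equation in \eqref{eq:system}.

\begin{thm}\label{thm:obstruction}
Let $d\ge3$ and $0<\gamma<1/4$. There is $h\in C^\gamma(\T^d;\R^d)$ such that, whenever \eqref{eq:rangeA} fails, the equation $\dv(\sigma u)=\dv h$ has no solution with $\sigma\in L^p$ and $u\in W^{1,q}\cap L^{p'}$.
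\end{thm}

The range of Theorem \ref{thm:BM} can thus be enlarged substantially only for a smaller class of defects. For defects that are functions we find the optimal range. Call $\beta$ \emph{coercive} if it is Lipschitz and $\liminf_{|\xi|\to\infty}\beta(\xi)/|\xi|>0$. All maps in Theorem \ref{thm:BM} are coercive.

\begin{thm}\label{thm:B}
Let $d\ge3$ and $p,q\in[1,\infty)$.
\begin{enumerate}
\item[(a)] Assume that
\begin{equation}\label{eq:rangeB}
\frac1p+\frac1q>1+\frac1{(d-1)p}.
\end{equation}
Then there is a continuous divergence-free field $u\in W^{1,q}(\T^d;\R^d)$ with the following property. For every coercive $\beta$ and every $T\in L^p(\T^d)$ of zero mean, there is $\rho\in L^p(\T^d)$ solving \eqref{eq:system}.
\item[(b)] If \eqref{eq:rangeB} fails, $(p,q)\ne(1,d-1)$ and $\beta$ is coercive, then no nonzero $T\in L^p(\T^d)$ is attained.
\end{enumerate}
\end{thm}

\begin{rem}
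\begin{enumerate}
\item The remaining pair $(1,d-1)$ is covered by Theorem \ref{thm:A}. So, for coercive $\beta$, we know for all $p,q\in[1,\infty)$ whether every $T\in L^p$ of zero mean is attained.
\item For $T\in\X$, the conjecture of \cite{BM} fails in the whole strip $1+1/d<1/p+1/q\le1+1/(d-1)$, except at $(1,d-1)$. For smooth $T$ of zero mean and coercive $\beta$, the conjectured range is valid precisely when $p\ge d/(d-1)$, and it can be enlarged when $p>d/(d-1)$. For example, if $q=1$, Theorem \ref{thm:BM} requires $p<d-1$ and the conjecture $p<d$, while Theorem \ref{thm:B} allows every $p<\infty$.
\item The lower bound on $\beta$ in Theorem \ref{thm:BM} cannot simply be dropped, and Theorem \ref{thm:A} gives its exact replacement. Positive densities are available, for instance, for $\beta(\xi)=\xi\sin\log(1+\xi^2)$.
\item When \eqref{eq:rangeB} holds and \eqref{eq:rangeA} fails, we do not identify the full set of attained defects. In particular, we do not claim that $1/4$ is optimal in Theorem \ref{thm:obstruction}.
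\end{enumerate}
\end{rem}

We now comment on the proofs. The existence part of Theorem \ref{thm:A} uses concentrated tubes, as in \cite{MSz,BM}. We insert them one at a time and give each an exactly constant density, so that no regularity of $\beta$ is needed. Theorem \ref{thm:obstruction} rests on the Sobolev embedding on hyperplanes. A similar gain of one dimension by slicing appears in the div-curl lemma of Briane and Casado-D\'iaz \cite{BC}.

For Theorem \ref{thm:B}(a) we regard $x_d$ as time. The basic block, Lemma \ref{lem:mixer}, is a variant of the self-similar construction of \cite{BCK}, which builds on \cite{Kum}. The translating cubes and the insertion of rescaled copies of the field into itself come from there. Our variant joins any two densities of equal mass. Such a block has a rough defect of its own, and the main difficulty is to end up with exactly $T$. We solve $\dv(\sigma u)=T$ with $\sigma\ge\beta(\rho)$ and remove the gap $\sigma-\beta(\rho)$ by a martingale argument, on a hierarchy of cells that does not depend on $T$ or $\beta$.

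Part (b) is included to show that (a) is sharp. It adapts to autonomous fields the argument of \cite{BCD} for nonnegative solutions. The localized estimate used there is close to \cite[Lemma 2.5]{CS}, and bad radii are also discarded in \cite{Huy}.

We end with some notation.
\begin{itemize}
\item $n=d-1$, and points are written $x=(y,t)$ with $y$ an $n$-dimensional variable.
\item $\|\cdot\|_r$ is the $L^r$ norm, and $\fint$ denotes an average.
\item $\|T\|_*=\inf\{\|h\|_1:\dv h=T\}$, which makes $\X$ a Banach space.
\item For an oriented segment $\Gamma$ from $x$ to $x'$, we set $\partial\Gamma=\delta_x-\delta_{x'}$.
\end{itemize}

\section{Statement of the Main Proposition}\label{sec:main}

Here and in Section \ref{sec:tube} we assume that \eqref{eq:rangeA} holds and that $\beta(\xi)/\xi$ has no limit as $|\xi|\to\infty$. Choose sequences $a_j^\pm$ with $|a_j^\pm|\to\infty$ and $\beta(a_j^\pm)/a_j^\pm\to c^\pm$, where $c^+\ne c^-$. If there is no limit at $+\infty$, choose $a_j^\pm\ge1$. Write $B(\xi)=(\xi,\beta(\xi))$.

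\begin{prop}[Main Proposition]\label{prop:main}
There is $M=M(d,p,\beta)$ with the following property. Let $u$ be smooth and divergence-free, and let $\rho$ be bounded. Let $\Gamma$ be a segment of length $\ell\le1/4$, and let $F\ne0$, $c\in\{c^+,c^-\}$ and $\delta>0$. Then there are a smooth divergence-free $\tilde u$ and a bounded $\tilde\rho$, equal to $u$ and $\rho$ outside a set of measure at most $\delta$, such that $\tilde\rho$ is one of the $a_j^\pm$ wherever $\tilde\rho\ne\rho$, and
\begin{gather*}
\|\tilde u-u\|_{W^{1,q}}\le\delta,\qquad \|\tilde\rho\|_p^p\le\|\rho\|_p^p+|F|\ell,\\
\|\tilde u\|_{p'}^{p'}\le\|u\|_{p'}^{p'}+M|F|\ell\ \text{ if }p>1,\qquad \|\tilde u\|_\infty\le\max\{\|u\|_\infty,1\}+\delta\ \text{ if }p=1.
\end{gather*}
Moreover, $\Delta=B(\tilde\rho)\otimes\tilde u-B(\rho)\otimes u$ satisfies
\[
\|\Delta\|_1\le M|F|\ell,\qquad \|\dv\Delta-F\,(1,c)\,\partial\Gamma\|_*\le\delta.
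\]
\end{prop}

\begin{proof}[Proof of the existence statements in Theorem \ref{thm:A}, assuming Proposition \ref{prop:main}]
Start from $\rho_0=1$, $u_0=0$. Given $(\rho_k,u_k)$, set
\[
R_k=(0,T)-\dv(B(\rho_k)\otimes u_k)\in\X^2.
\]
The vectors $(1,c^\pm)$ form a basis of $\R^2$. By Lemma \ref{lem:dipoles} below, $R_k$ lies within distance $2^{-k-1}$ of a finite sum $\sum_iF_i(1,c_i)\partial\Gamma_i$, with $c_i\in\{c^\pm\}$ and $\sum_i|F_i|\ell_i\le C\|R_k\|_*$. Apply Proposition \ref{prop:main} to each term in turn, with values of $\delta$ whose sum is at most $2^{-k-1}$. The resulting pair $(\rho_{k+1},u_{k+1})$ satisfies $\|R_{k+1}\|_*\le2^{-k}$.

The sum of all the numbers $|F_i|\ell_i$ is finite. Hence $\rho_k$ is bounded in $L^p$, $u_k$ is bounded in $L^{p'}$ and Cauchy in $W^{1,q}$, and $B(\rho_k)\otimes u_k$ is Cauchy in $L^1$. By the Borel--Cantelli lemma, $(\rho_k(x),u_k(x))$ is eventually constant for almost every $x$. The limit $(\rho,u)$ lies in the required spaces by Fatou's lemma, and $B(\rho_k)\otimes u_k\to B(\rho)\otimes u$ in $L^1$. Since $R_k\to0$, it solves \eqref{eq:system}. If all $a_j^\pm\ge1$, then $\rho\ge1$.
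\end{proof}

\section{Preliminary tools}

\begin{lemma}\label{lem:dipoles}
If $\nu_0,\nu_1$ are probability measures on $\T^d$, then $\nu_0-\nu_1\in\X$ and $\|\nu_0-\nu_1\|_*\le W_1(\nu_0,\nu_1)$, where $W_1$ is the Wasserstein distance. Every $R\in\X$ is a limit in $\X$ of finite sums $\sum_iF_i\partial\Gamma_i$, where $\Gamma_i$ has length $\ell_i\le1/4$ and $\sum_i|F_i|\ell_i\le2d\|R\|_*$.
\end{lemma}

\begin{proof}
Optimal transport along segments gives a vector measure of mass at most $W_1(\nu_0,\nu_1)$ with divergence $\nu_0-\nu_1$. So the first claim holds for the mollifications of $\nu_0-\nu_1$. These converge in $\X$, because the difference of the mollifiers at scales $2^{-k}$ and $2^{-k-1}$ is the divergence of a field of $L^1$ norm $O(2^{-k})$.

For the second claim, write $R=\dv h$ with $\|h\|_1\le2\|R\|_*$, and approximate $h$ by its averages on a fine grid. For a cube $Q$, $\dv(e_k\one_Q)$ is the difference of the surface measures on two opposite faces. By the first claim it is a limit in $\X$ of Riemann sums $\sum F_i\partial\Gamma_i$ with $\sum|F_i|\ell_i=|Q|$.
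\end{proof}

\begin{lemma}\label{lem:potential}
Let $b=(b',b_d)$ be a smooth divergence-free field on $\R^n\times\R$, $n\ge2$. Set $Y=(y,0)$ and
\[
\tilde b(y,t)=\int_0^1\big(s^{n-2}b'(sy,t),\,s^{n-1}b_d(sy,t)\big)\,ds,\qquad \mathcal A=\tilde b\otimes Y-Y\otimes\tilde b.
\]
Then the antisymmetric matrix field $\mathcal A$ vanishes on $\{y=0\}$, and $\dv\mathcal A=b$.
\end{lemma}

\begin{proof}
We have $\dv\tilde b=0$. Hence $\dv\mathcal A=y\cdot\nabla_y\tilde b+((n-1)\tilde b',n\tilde b_d)$, which is the integral over $(0,1)$ of $\partial_s(s^{n-1}b'(sy,t),s^nb_d(sy,t))$.
\end{proof}

We also use the following known facts about a divergence-free field $b\in L^1_tW^{1,1}_x$ on a torus.
\begin{enumerate}
\item[(F1)] \cite{DL} The field $b$ has a measure-preserving, almost everywhere invertible flow. Every bounded weak solution of $\partial_tf+\dv(fb)=F\in L^1$ is absolutely continuous along almost every trajectory, with derivative $F$. Conversely, by a change of variables, every function with the latter property and $f,fb\in L^1$ is a weak solution.
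\item[(F2)] (Superposition principle, see \cite{AC}.) Let $\varrho\ge0$ be a weak solution of $\partial_t\varrho+\dv(\varrho b)=0$ with $\varrho,\varrho b\in L^1$. Then there is a finite positive measure on integral curves of $b$ whose marginal at time $t$ is $\varrho(t)\,dx$.
\end{enumerate}

\section{Proof of the Proposition}\label{sec:tube}

Choose orthonormal coordinates in which $\Gamma=\{0\}\times[0,\ell]$ has direction $e=e_d$. Let $a$ run through the sequence $a_j^\pm$ associated with $c$. All limits below are taken along this sequence. Let $Z=\{|y|<r\}\times(0,\ell)$ be the cylinder with cross-section $A=|F||a|^{-p}$, so that $r\to0$. Put $U=F/(aA)$, so that $|U|=|a|^{p-1}$.

We set $\tilde\rho=a$ on $Z$ and $\tilde\rho=\rho$ elsewhere. This gives the bound on $\|\tilde\rho\|_p$. We set $\tilde u=u+w$, where
\[
w=\dv(\chi\mathcal A)=\chi b+\mathcal A\nabla\chi.
\]
Here $\mathcal A$ is given by Lemma \ref{lem:potential}, and the field $b$ and the smooth cutoff $0\le\chi\le1$ are chosen below. Since $\mathcal A$ is antisymmetric, $\dv w=0$.

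\emph{The case $p>1$.} Take $b=Ue$. Let $\chi=1$ on $Z$, with support in the $2r$-neighbourhood of $\Gamma$ and $|\nabla^k\chi|\le Cr^{-k}$. Then $|w|+r|\nabla w|\le C|U|$, and the support of $w$ has measure at most $CA\ell$. Since $|U|^{p'}A=|F|$, we get the bound on $\|\tilde u\|_{p'}$. Moreover,
\[
\|w\|_{W^{1,q}}\le C(F)\,r^{-n/p'-1+n/q}\to0
\]
by \eqref{eq:rangeA}. On $Z$ we have $\tilde u=Ue+u$, and $\|B(a)\otimes u\|_{L^1(Z)}=O(|a|^{1-p})\to0$.

\emph{The case $p=1$.} Now $q\le n$ and $|U|=1$. Take $b=Ue-u$ and write $\mathsf d=\dist(\cdot,\Gamma)$. Let $\chi$ be a logarithmic cutoff: $\chi=1$ where $\mathsf d\le r$, $\chi=0$ where $\mathsf d\ge\sqrt r$, and $|\nabla^k\chi|\le C\mathsf d^{-k}/|\log r|$ for $k=1,2$. Since $|\mathcal A|\le C(u)\mathsf d$,
\[
\tilde u=(1-\chi)u+\chi Ue+O(1/|\log r|).
\]
This gives the bound on $\|\tilde u\|_\infty$, and $\tilde u=Ue$ on $Z$. As $n\ge2$,
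\[
\int|\nabla w|^n\le o(1)+\frac{C(u)}{|\log r|^n}\int_{\{r<\mathsf d<\sqrt r\}}\mathsf d^{-n}\le o(1)+C(u)|\log r|^{1-n}\to0.
\]

In both cases $\rho$ is bounded and $w\to0$ in $L^1$. Therefore
\[
\big\|\Delta-F\,(1,c)\otimes e\,A^{-1}\one_Z\big\|_1\to0.
\]
The distribution $\dv(eA^{-1}\one_Z)$ is the difference of the uniform probability measures on the two ends of $Z$. By Lemma \ref{lem:dipoles} it tends to $\partial\Gamma$ in $\X$. It remains to take $|a|$ large. \qed

\section{The obstructions}

\subsection{The exponents}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Fix an integer $m$ with $\gamma<(m-3)/(4m)$. For a large integer $\lambda$, set
\[
N=\lambda^{2m},\qquad K=\lambda^{m-1},\qquad L=\lambda^{-m},\qquad b=\lambda^{2-m}.
\]
By \cite{Rud} there are signs $\e_k$, $|k|<K$, with $\sup_s|\sum_k\e_ke^{iks}|\le C\sqrt K$. Define
\[
H(x_1,x_2)=b\sum_{|k|<K}\e_k\cos\big(2\pi N(x_1+kx_2/K)\big),\qquad h_\lambda=\big(H(x_1,x_2),H(x_2,x_1),0,\dots,0\big).
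\]
Then $\|h_\lambda\|_{C^\gamma}\le CN^\gamma b\sqrt K$, which is a negative power of $\lambda$. Let $h=\sum_jh_{\lambda_j}\in C^\gamma$, where $\lambda_j$ increases so fast that, for $\lambda=\lambda_j$,
\begin{equation}\label{eq:lacunary}
\sum_{i<j}\|\nabla h_{\lambda_i}\|_\infty\le\lambda,\qquad \sum_{i>j}\|h_{\lambda_i}\|_\infty\le\frac b\lambda.
\end{equation}

Suppose that $V=\sigma u-h$ is divergence-free. Choose a Lebesgue point $x_0$ of $u$ at which the maximal function of $|\sigma|^p+|\nabla u|^q+|V|$ is finite, and set $\bar u=u(x_0)$. By Poincar\'e's inequality, $\fint_{B_r(x_0)}|u-\bar u|^q\le Cr^q$. From now on constants may depend on $\sigma,u,x_0$, and $\lambda=\lambda_j\to\infty$.

The lines spanned by the frequencies of $h_\lambda$ form a net of directions in the $(x_1,x_2)$-plane, with consecutive angles comparable to $1/K$. So one frequency $\nu$ has a direction $e=\nu/|\nu|$ with $|e\cdot\bar u|\le C/K$. Fix a smooth $\chi\ge0$ of integral one, supported in the unit ball of $e^\perp$, with a profile independent of $\lambda$. For a vector field $W$ and $|t|<L$, put
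\[
[W](t)=L^{-n}\int_{e^\perp}\chi(z/L)\,W(x_0+te+z)\cdot e\,dz.
\]
Since $\dv V=0$, the function $[V]$ is absolutely continuous, and
\begin{equation}\label{eq:TV}
\int_{-L}^L|[V]'|\,dt\le CL^{-d}\int_{B_{2L}(x_0)}|V|\le C.
\end{equation}

Let $D_t=\{x_0+te+z:z\perp e,\ |z|<L\}$. By Chebyshev's inequality, outside a set of $t$ of measure $L/10$,
\[
\fint_{D_t}\big(|\sigma|^p+|\nabla u|^q+L^{-q}|u-\bar u|^q\big)\le C.
\]
Call such $t$ good. The failure of \eqref{eq:rangeA} means that $W^{1,q}\subset L^{p'}$ on $n$-dimensional balls. So $\fint_{D_t}|\sigma||u-\bar u|\le CL$ for good $t$, and
\[
|[\sigma u](t)|\le C(L+1/K)=o(b).
\]

Every other frequency of $h_\lambda$ has a component orthogonal to $e$ of size at least $N/(CK)=\lambda/(CL)$. By the rapid decay of $\hat\chi$,
\[
[h_\lambda](t)=b'\cos(2\pi|\nu|t+\phi)+o(b),\qquad |b'|\ge b/\sqrt2.
\]
Let $\delta=1/(2|\nu|)\le1/N$. Consider the $t$ such that $t$ and $t+\delta$ are good and the cosine has modulus at least $1/2$. They form a set of measure at least $L$. On this set, \eqref{eq:lacunary} and the last two estimates give $|[V](t+\delta)-[V](t)|\ge b/2$. Integrating and using \eqref{eq:TV}, we find $Lb/2\le C\delta\le C/N$. This is false for large $\lambda$, because $Lb=\lambda^2/N$.
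\end{proof}

\subsection{The renormalization map}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
Theorem \ref{thm:obstruction} with $\sigma=\beta(\rho)$ shows that \eqref{eq:rangeA} is necessary. Suppose now that $\beta(\xi)/\xi\to c$ as $|\xi|\to\infty$. For every $\e>0$ we then have $|\beta(\xi)-c\xi|\le\e|\xi|+C_\e$. Set $\omega(r)=\inf_\e(\e+C_\e r)$, which tends to $0$ with $r$.

Let $T=\dv h$ be attained. Then $T=\dv((\beta(\rho)-c\rho)u)$. Test this with $(r-|x|)^+$ and use $u\in W^{1,1}\subset L^{d/(d-1)}$:
\[
\Big|\int_{B_r}h\cdot\frac x{|x|}\Big|\le\inf_\e\Big(\e\|\rho u\|_1+C_\e\int_{B_r}|u|\Big)\le C(\rho,u)\,\omega(r).
\]
Choose $r_k<1/4$ with $\omega(r_k)\le4^{-k}$. The integrable field $h=\sum_k2^{-k}|B_{r_k}|^{-1}\one_{B_{r_k}}x/|x|$ violates this bound, so $\dv h$ is not attained. If $\rho\ge0$, the argument needs only the limit at $+\infty$.
\end{proof}

\section{The Building Blocks for defects in $L^p$}\label{sec:blocks}

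In this section and the next we assume \eqref{eq:rangeB}. We put $\alpha=q/p'$, with $\alpha=0$ if $p=1$. Condition \eqref{eq:rangeB} is equivalent to each of
\[
(p-1)(q-1)<1-q/n,\qquad 1-\alpha>q/(np).
\]
Fix $a>p-1$ with $a(q-1)<1-q/n$. Then also $a(1-\alpha)>\alpha/n$. Hence, with $\delta_j=5^{-naj}$,
\begin{equation}\label{eq:series}
\sum_{j\ge0}\Big(\delta_j5^{nj(p-1)}+\delta_j^{1-q}5^{-j(n-q)}+\delta_j^{1-\alpha}5^{j\alpha}\Big)<\infty.
\end{equation}

\subsection{Devices}

Let $Q=(0,1)^n$. Let $\mathcal V$ be the closure in $C^0\cap W^{1,q}(Q\times(0,1);\R^n)$ of the smooth, compactly supported fields with $\dv_yV=0$. A \emph{device} consists of the following data.
\begin{itemize}
\item A field $V\in\mathcal V$.
\item Countably many disjoint open intervals $J$, called \emph{slots}, which cover $(0,1)$ up to a null set. On $\overline Q\times\overline J$ the field $V$ is smooth, vanishes near $\partial Q$, and satisfies $|\nabla_yV|\le1/|J|$ in operator norm.
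\item For each slot, a partition of $Q\times J$, up to a null set, into finitely many open \emph{pieces}, each a union of trajectories of $V$. Some pieces are marked as \emph{pipes}.
\end{itemize}
Let $P$ be the union of the pipes and $\tau(t)$ the length of the slot containing $t$. The \emph{costs} of the device are
\[
\sG=\int|\nabla_yV|^q+\int_P\tau^{-q},\qquad \sS=\int_0^1\tau^{-\alpha}\,dt.
\]
A \emph{solution from $f_0$ to $f_1$} is a function $m\in L^1$ such that
\begin{equation}\label{eq:weak}
\int m\,(\partial_t\phi+V\cdot\nabla_y\phi)=\int_Qf_1\phi(\cdot,1)-\int_Qf_0\phi(\cdot,0)\qquad\text{for all }\phi\in C^1(\overline Q\times[0,1]).
\end{equation}
Constants are solutions. A \emph{pipe solution} is a solution that is constant on each piece and vanishes outside $P$.

A device can be reversed in time. It can also be \emph{copied} onto a box of side $\ell$ and duration $s$, by replacing $V$ with a translate of $(\ell/s)V(y/\ell,t/s)$. This multiplies $\sG$ by $\ell^ns^{1-q}$ and $\sS$ by $s^{1-\alpha}$. Copies of one device running simultaneously on disjoint cubes share their slots. We set $V=0$ outside these cubes, and count that region as one more piece in each slot.

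\subsection{The mixer and the funnel}

\begin{lemma}[Mixer]\label{lem:mixer}
There is a device with $\sG,\sS<\infty$ and with the following property. For all $f_0,f_1\in L^p(Q)$ with equal integrals, it has a pipe solution $\Lambda(f_0,f_1)$ from $f_0$ to $f_1$. The map $\Lambda$ is linear, bounded in $L^p$, and preserves nonnegativity.
\end{lemma}

\begin{proof}
Fix an integer $N\ge2\cdot5^{na}$, so that $N^{-j}\le2^{-j}\delta_j$. Let $\mathcal D_j$ be the partition of $Q$ into cubes of side $N^{-j}$. For $D\in\mathcal D_j$, let $c_D$ be its centre and $D^*$ the concentric cube of side $(5N)^{-j}$. Set
\[
f^{(j)}=\sum_{D\in\mathcal D_j}\Big(\frac1{|D^*|}\int_Df\Big)\one_{D^*}.
\]
Then $\|f^{(j)}\|_p^p\le5^{nj(p-1)}\|f\|_p^p$, and $f^{(j)}\to f$ weakly as measures.

\emph{Step 1: moves.} A cube of side $r$ with centre $c(t)$ is translated rigidly by the divergence-free field
\[
\frac1{n-1}\dv_y\Big(\chi\Big(\frac{y-c}r\Big)\big[\dot c\otimes(y-c)-(y-c)\otimes\dot c\big]\Big).
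\]
Here $\chi$ is a fixed cutoff that makes the field equal to $\dot c$ on the cube and supported in the doubled cube.

\emph{Move $j$} lasts a time $\delta_j$. For all $D\in\mathcal D_j$ and $E\in\mathcal D_{j+1}$ with $E\subset D$, it translates $E^*$ so that its centre is at $c_D+\kappa(t)(c_E-c_D)$. The function $\kappa$ decreases from $1$ to $5^{-j}$, is constant near both ends, and satisfies $|\kappa^{(i)}|\le C\delta_j^{-i}$ for $i=1,2$. The centres stay at least five side lengths apart in the sup norm. So the doubled cubes stay disjoint and inside $D$, and they end inside $D^*$.

The resulting field satisfies $|V|\le C2^{-j}$ and $|\nabla_{y,t}V|\le C5^j/\delta_j$. At each time its support has measure at most $C5^{-nj}$. We divide the move into $\lceil C5^j\rceil$ equal slots. The pieces are the moving cubes, which are the pipes, and their complement. With $m$ denoting the transported density $f^{(j+1)}$, the move satisfies
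\begin{equation}\label{eq:move}
\sG+\int|\partial_tV|^q\le C\delta_j^{1-q}5^{-j(n-q)},\qquad \sS\le C\delta_j^{1-\alpha}5^{j\alpha},\qquad \|m\|_p^p\le C\delta_j5^{nj(p-1)}\|f\|_p^p.
\end{equation}

\emph{Step 2: the scheme.} A \emph{layer of order $j$} is an interval of length $\delta_j$ during which a copy of the mixer, still to be constructed, acts on each $D^*$, $D\in\mathcal D_j$. It joins any two densities on these cubes that have the same mass in each cube. \emph{Stage $j$} is move $j$ followed by a layer of order $j$, and it leads from $f^{(j+1)}$ to $f^{(j)}$.

Fix a large $j_0$. In the time interval $(0,1/2)$ we perform the following operations.
\begin{enumerate}
\item The stages $j\ge j_0$, in decreasing order of $j$, accumulating at $t=0$. They lead from $f_0$ to $f_0^{(j_0)}$.
\item A layer of order $j_0$ that splits the mass of each $D^*$ equally among $N^{nj_0}$ small cubes. To obtain these, divide $D^*$ into $N^{nj_0}$ equal cubes and shrink each by the factor $5$. Label the small cubes in $D^*$ by pairs $(D,D')$, $D'\in\mathcal D_{j_0}$.
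\item An \emph{exchange}, which translates the cube $(D,D')$ to the position of $(D',D)$. We move one cube at a time, using a free position outside the cubes $D^*$. Suitable smooth paths exist because $n\ge2$ and the cubes are five side lengths apart. The exchange fills the remaining time, and has finitely many slots and finite costs. After it, all $D^*$ contain the same mass.
\item A layer of order $j_0$ leading to $\bar f^{(j_0)}$, where $\bar f$ is the constant $\int f_0=\int f_1$.
\end{enumerate}
In $(1/2,1)$ we use the time reversal of this scheme, with $f_1$ in place of $f_0$.

\emph{Step 3: closing the recursion.} We need $V=V_0+\mathcal LV$ and $\Lambda=\Lambda_0+\mathcal L\Lambda$. Here $V_0$ and $\Lambda_0$ describe the moves and exchanges and vanish in the layers, and $\mathcal L$ inserts the copies into the layers. By \eqref{eq:series} and \eqref{eq:move}, $V_0\in\mathcal V$, its costs are finite, and $\Lambda_0$ is bounded.

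There are at most six layers of each order $j\ge j_0$. Their boxes have side at most $2^{-j}\delta_j$. The data at their ends depend linearly and positively on $(f_0,f_1)$, and the $p$-th powers of their norms are at most $5^{n(j+1)(p-1)}(\|f_0\|_p^p+\|f_1\|_p^p)$. Thus insertion into one layer of order $j$ multiplies
\begin{itemize}
\item $\|V\|_\infty$ by at most $2^{-j}$;
\item $\sG$ and $\int|\nabla_{y,t}V|^q$ by at most $5^{-nj}\delta_j^{1-q}$;
\item $\sS$ by $\delta_j^{1-\alpha}$;
\item $\|\Lambda\|^p$ by at most $C\delta_j5^{nj(p-1)}$, with $C$ independent of $j_0$.
\end{itemize}
By \eqref{eq:series} we can choose $j_0$ so that each of these factors, and also $2\delta_j$, has sum at most $1/2$ over all layers. Then $V=\sum_i\mathcal L^iV_0$ converges in $\mathcal V$, and $\Lambda=\sum_i\mathcal L^i\Lambda_0$ converges in operator norm, both on $L^p$ and on $L^1$. The slots, pieces and pipes are those of all the copied moves and exchanges. The slots have full measure, the costs are finite, and $\Lambda$ preserves nonnegativity.

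\emph{Step 4: the equation.} Let $\mathsf e$ be the least constant such that, for $m=\Lambda(f_0,f_1)$, the two sides of \eqref{eq:weak} always differ by at most $\mathsf e\Lip(\phi)(\|f_0\|_1+\|f_1\|_1)$. It is finite because $V$ is bounded and $\int f_0=\int f_1$. The moves and exchanges are exact and $f_i^{(j)}\rightharpoonup f_i$, so the error is the sum of the errors in the layers. In a box of a layer of order $j$, the rescaled test function has Lipschitz constant at most $\delta_j\Lip(\phi)$. Hence $\mathsf e\le\mathsf e\sum_{\text{layers}}2\delta_j\le\mathsf e/2$, and $\mathsf e=0$.
\end{proof}

\begin{lemma}[Funnel]\label{lem:funnel}
For every $\theta\in(0,1]$ there are a cube $H\subset Q$ with $5^{-n}\theta\le|H|\le\theta$ and a device with $\sG\le C\theta$ and $\sS\le C$, with the following property. For every $0\le f\in L^p(Q)$ it has a pipe solution $m\ge0$ from $f$ to $|H|^{-1}(\int f)\one_H$, with $\|m\|_p^p\le C\theta^{1-p}\|f\|_p^p$. The constant $C$ does not depend on $\theta$.
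\end{lemma}

\begin{proof}
Let $Q_j$ be the cube of side $5^{-j}$ concentric with $Q$, and take $H=Q_i$ for the appropriate $i\ge0$. For $K>\max\{i,j_0\}$, restrict the stages $j\ge K$ to one cube $D\in\mathcal D_K$, and dilate $D$ onto $Q$ in the variable $y$ only. By periodicity, the bounds on $\sG$, $\sS$ and the $L^p$ norm are unchanged. These stages lead from $f$ to the uniform density of the same mass on $Q_K$. They have $\sS\le C$ and $\|m\|_p^p\le C\|f\|_p^p$, and $\sG\le\theta$ if $K$ is large.

Next, for $j=K-1,\dots,i$, let a mixer act on $Q_j$ for a time $\delta_{j-i}$, from the uniform density on $Q_{j+1}$ to the uniform density on $Q_j$. By \eqref{eq:series}, these mixers contribute
\[
\sG\le C\sum_{j\ge i}5^{-nj}\delta_{j-i}^{1-q}\le C\theta,\qquad \|m\|_p^p\le C\sum_{j\ge i}\delta_{j-i}5^{nj(p-1)}\|f\|_p^p\le C\theta^{1-p}\|f\|_p^p,
\]
and $\sS\le C$. The total duration lies between $1$ and $C$, and we rescale it to $1$.
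\end{proof}

\subsection{The converter}

The next device absorbs most of the gap between $\sigma$ and $\beta(\rho)$. The weight $\omega$ will determine the parameter $\theta$ at the next step of the iteration. We write $\eta_k=k^{-1/(2p)}$.

\begin{prop}[Converter]\label{prop:converter}
For every $\theta\in(0,1]$ and every integer $k\ge1$ there are a device and a weight $\omega:Q\times(0,1)\to[0,1]$, constant on pieces, such that
\begin{equation}\label{eq:conv1}
\int|\nabla_yV|^q\le Ck^C\theta,\qquad \sS\le C,\qquad \int\omega\tau^{-q}\le C\eta_k\theta,
\end{equation}
and the following holds. Let $\beta$ be coercive, let $r\in\R$, and let $0\le f_0,f_1\in L^p(Q)$ have equal integrals. Put
\[
E=\theta(1+|r|^p)+\theta^{1-p}(\|f_0\|_p^p+\|f_1\|_p^p).
\]
Then there are a solution $\rho$ from $r$ to $r$ and a solution $\sigma$ from $\beta(r)+f_0$ to $\beta(r)+f_1$, both constant on pieces, such that $g=\sigma-\beta(\rho)$ is nonnegative and vanishes where $\omega=0$, and
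\begin{equation}\label{eq:conv2}
\int|\rho-r|^p\le C_\beta E,\qquad \int\omega(1+|\rho|^p)+\int_{\{\omega>0\}}\omega^{1-p}g^p\le C_\beta\eta_kE.
\end{equation}
The constants do not depend on $\theta,k,r,f_0,f_1$.
\end{prop}

\begin{proof}
\emph{The device.} Define $\e$ by $\e^{1-\alpha}=1/(8k^2)$. We begin with the funnel, run for a time $\e$. Then come $k$ rounds $i=0,\dots,k-1$, each of duration $\e$. In round $i$ a mixer acts on each of the $2^{ni}$ dyadic subcubes of $H$ of generation $i$. The device ends with the time reversal of these $k+1$ phases.

In between there is a rest period of length at least $1/2$, in which $V=0$. It is a single slot, whose pieces are given by the dyadic subcubes of $H$ of generation $k$ and by $Q\setminus\overline H$. It has no pipes.

Set $\omega=\e^{q/p}$ on the pipes, $\omega=\eta_k$ on $H$ during the rest period, and $\omega=0$ elsewhere. Each of the $2k+2$ active phases has $\sG\le C\theta\e^{1-q}$ and $\sS\le C\e^{1-\alpha}$. Since $q-q/p=\alpha$ and $k\e^{1-\alpha}\le\eta_k$, we obtain \eqref{eq:conv1}.

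\emph{A martingale.} Let $L=\Lip(\beta)$ and $s=\beta(r)+|H|^{-1}\int f_0$. By coercivity there is a number $A=C_\beta(1+|r|+\|f_0\|_1/\theta)\ge1$ such that
\[
\beta(\xi)\le s\quad\Longrightarrow\quad|\xi|\le A\ \text{ and }\ s-\beta(\xi)\le A.
\]
Note that $\theta A^p\le C_\beta E$.

Let $\chi=\sign(y_1-1/2)$ on $Q$, and let $\chi_i$ be the function on $H$ that is a copy of $\chi$ on each dyadic cube of generation $i$. Define on $H$
\[
r_0=r,\qquad g_i=s-\beta(r_i),\qquad r_{i+1}=r_i+L^{-1}g_i\chi_i.
\]
By induction, $r_i$ and $g_i$ are constant on the cubes of generation $i$, and $g_i\ge0$. Hence $|r_i|\le A$ and $g_i\le A$. The increments of $r_i$ are orthogonal, so $\sum_{i<k}\fint_Hg_i^2\le4L^2A^2$. Thus some $i_0<k$ satisfies
\begin{equation}\label{eq:stop}
\fint_Hg_{i_0}^p\le A^{p-1}\fint_Hg_{i_0}\le2LA^pk^{-1/2}.
\end{equation}

\emph{The solutions.} In the funnel, take $\rho=r$ and let $\sigma-\beta(r)$ be the pipe solution starting from $f_0$. At its end, $\sigma=s$ on $H$. During the rounds and the rest period, $(\rho,\sigma)=(r,\beta(r))$ outside $H$.

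Let $m=\Lambda(1,1)$ and $\mu=\Lambda(0,\chi)$. Then $|\mu|\le m$, because $\Lambda(1,1\pm\chi)\ge0$. In round $i<i_0$ we use copies of $m$ and $\mu$ on each cube of generation $i$, and set
\[
\rho=r_i+L^{-1}g_i\mu,\qquad \sigma=s+g_i(m-1).
\]
These are solutions from $(r_i,s)$ to $(r_{i+1},s)$. The gap is $g=g_im+\beta(r_i)-\beta(\rho)$. Since $|\beta(r_i)-\beta(\rho)|\le g_i|\mu|$, we have $0\le g\le2Am$. In the remaining rounds we set $\rho=r_{i_0}$ and $\sigma=s+g_{i_0}(m-1)$, and the same bound on $g$ holds. In the rest period, $(\rho,\sigma)=(r_{i_0},s)$ on $H$. The final phases are the time reversal of the initial ones, with $f_1$ in place of $f_0$.

\emph{The estimates.} In the rounds, $|\rho|\le C_\beta A(1+m)$ on $H$. This gives the first bound in \eqref{eq:conv2}. For the second, note that $\omega^{1-p}=\e^{-\alpha}$ on the pipes. The two funnels contribute at most $C(\eta_k+\e^{1-\alpha})E$, by Lemma \ref{lem:funnel} and \eqref{eq:conv1}. Each round contributes at most $C_\beta\e^{1-\alpha}\theta A^p$. By \eqref{eq:stop}, the rest period contributes at most
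\[
C_\beta(\eta_k+\eta_k^{1-p}k^{-1/2})\theta A^p=2C_\beta\eta_k\theta A^p.\qedhere
\]
\end{proof}

\section{The perturbations}

In this section we prove Theorem \ref{thm:B}(a). The vector field will be $u=(v,1)$ on $\T^n\times\T$, with $v=\lim v_k$.

\subsection{Definition of the vector field}

Together with $v_k$ we construct a countable family $\mathcal C_k$ of disjoint open \emph{cells}, which cover $\T^n\times(0,1)$ up to a null set. A cell has the form
\[
\Omega=\{(X_t(y),t):y\in Q_\Omega,\ t\in I_\Omega\},\qquad I_\Omega=(t_0,t_0+\tau_\Omega),\qquad \tau_\Omega\le10^{-k}.
\]
Here $Q_\Omega$ is a cube, and $X$ is the flow of $v_k$ starting at time $t_0$. We require that $X$ be smooth on $\overline{Q_\Omega\times I_\Omega}$ and that $|\nabla_yv_k|\le1/\tau_\Omega$ in $\Omega$. In particular $|(DX_t)^{\pm1}|\le\mathrm e$. Each cell carries a number $\theta_\Omega\in(0,1]$. We start with $v_0=0$ and the single cell $Q\times(0,1)$, with $\theta=1$.

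Let $\Omega\in\mathcal C_k$, with $Q_\Omega=y_\Omega+\ell Q$. Let $V$ and $\omega$ be given by Proposition \ref{prop:converter} with parameters $\theta_\Omega$ and $k+1$. Define
\[
\Psi_\Omega(z,s)=\big(X_t(y_\Omega+\ell z),t\big),\quad t=t_0+\tau_\Omega s,\qquad w_\Omega\circ\Psi_\Omega=\frac{\ell}{\tau_\Omega}\,DX_t\,V.
\]
Extend $w_\Omega$ by zero and set $v_{k+1}=v_k+\sum_{\Omega\in\mathcal C_k}w_\Omega$. The maps $X_t$ preserve volume. Therefore $w_\Omega$ is a limit in $C^0\cap W^{1,q}$ of smooth fields with compact support in $\Omega$ and zero divergence in $y$. Moreover, $\Psi_\Omega$ has constant Jacobian, and it carries trajectories and solutions for $V$ to trajectories and solutions for $v_{k+1}$.

With a constant $K$ that depends on $X$ and $\tau_\Omega$ but not on $\ell$,
\[
|\nabla_yw_\Omega|\le\mathrm e^2\tau_\Omega^{-1}|\nabla_zV|+K\ell|V|,\qquad |w_\Omega|+|(\partial_t+v_k\cdot\nabla_y)w_\Omega|\le K\ell(|V|+|\partial_sV|).
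\]
For $k\ge1$ we make $\ell$ small before inserting $V$. To do so, enumerate the cells and cut the base of the $i$-th one into finitely many small equal cubes. This does not change $\tau_\Omega$, $\theta_\Omega$, $K$ or $V$, and from now on $\mathcal C_k$ denotes the family after cutting. We can thus ensure that $\|w_\Omega\|_\infty\le2^{-k-i}$. Then the $v_k$ are continuous and converge uniformly. By \eqref{eq:conv1} we can also ensure that
\begin{equation}\label{eq:w}
|\nabla_yw_\Omega|\le\tau_\Omega^{-1}(\mathrm e^2|\nabla_zV|+1),\qquad \int|\nabla_{y,t}w_\Omega|^q\le C(k+1)^C\theta_\Omega\tau_\Omega^{-q}|\Omega|.
\end{equation}
For $k=0$ we have $w_\Omega=V$, a fixed element of $\mathcal V$, and \eqref{eq:w} holds as well.

On the image under $\Psi_\Omega$ of a piece with slot $J$, the field $v_{k+1}$ is smooth and satisfies $|\nabla_yv_{k+1}|\le10/(\tau_\Omega|J|)$. Cut this image into ten parts of equal duration. Cover the bottom of each part, up to a null set, by disjoint open cubes compactly contained in it. The trajectories issuing from these cubes form the \emph{children} $\Omega'$ of $\Omega$, and all children together form $\mathcal C_{k+1}$.

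Within $\Omega$, the duration $\tau_{\Omega'}=\tau_\Omega|J|/10$ depends only on time. By \eqref{eq:conv1},
\begin{equation}\label{eq:S}
\int_{I_\Omega}\tau_{\Omega'}^{-\alpha}\,dt\le C\tau_\Omega^{1-\alpha}.
\end{equation}
Finally, with $\omega$ denoting the value of the weight on the piece, we set
\begin{equation}\label{eq:theta}
\theta_{\Omega'}=\max\{\omega,\ \tau_\Omega\tau_{\Omega'}^{q/p}\}.
\end{equation}

\subsection{Estimates for the vector field}

Let $\mathsf e_k=\sum_{\Omega\in\mathcal C_k}\theta_\Omega\tau_\Omega^{-q}|\Omega|$ and $\zeta=10^{-(1-\alpha)}<1$. We have $\theta_{\Omega'}\tau_{\Omega'}^{-q}\le\omega\tau_{\Omega'}^{-q}+\tau_\Omega\tau_{\Omega'}^{-\alpha}$. So \eqref{eq:conv1} and \eqref{eq:S} give
\[
\mathsf e_{k+1}\le C\eta_{k+1}\mathsf e_k+C\zeta^k.
\]
Since $\eta_k\to0$, it follows that $\mathsf e_k\le C\zeta^k$. By \eqref{eq:w}, $v_k\to v$ in $C^0\cap W^{1,q}(\T^d)$. The field $u=(v,1)$ is divergence-free and does not depend on $\beta$ or $T$.

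The difference $v-v_k$ is a uniformly convergent sum of fields $w_\Omega$, each supported in the closure of one cell of $\mathcal C_k$ and vanishing on its boundary. Hence
\begin{equation}\label{eq:persist}
\dv_y\big(f(v-v_k)\big)=0\qquad\text{if $f\in L^1$ is constant on each cell of $\mathcal C_k$.}
\end{equation}
In particular, $\one_\Omega$ solves the continuity equation for $v$ during $I_\Omega$. By (F1), each cell is, up to a null set, a union of trajectories of the flow of $v$ running from its bottom to its top. From now on, ``trajectory'' refers to this flow.

\subsection{Definition of the density}

Fix a coercive $\beta$ and $T\in L^p$ of zero mean. On a cell $\Omega\in\mathcal C_k$ with $I_\Omega=(t_0,t_1)$, define
\[
s_k=\int_{t_0}^tT^++\int_t^{t_1}T^-,
\]
where the integrals are taken along the trajectory through $(y,t)$. Then $\|s_k\|_p\le10^{-k}\|T\|_p$. On a child of $\Omega$, the difference $s_k-s_{k+1}$ is constant along trajectories, and
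\begin{equation}\label{eq:sk}
0\le s_k-s_{k+1}\le\int_{I_\Omega}|T|.
\end{equation}

For $k\ge1$ we construct $\rho_k,g_k\in L^p$ with three properties. On each cell of $\mathcal C_k$, $\rho_k$ is constant. On each such cell, $g_k$ is nonnegative and constant along trajectories. Finally,
\begin{equation}\label{eq:induction}
\dv(\rho_ku)=0,\qquad \dv\big((\beta(\rho_k)+g_k+s_k)u\big)=T\qquad\text{on }\T^d.
\end{equation}

For $k=1$, apply Proposition \ref{prop:converter} in the initial cell, with $r=0$, $f_0=s_0(\cdot,1)$ and $f_1=s_0(\cdot,0)$. These data have equal integrals because $\int T^+=\int T^-$. Call the solutions $\rho_1,\sigma_1$. By \eqref{eq:persist} they are also solutions for $v$. The traces of $\rho_1$ at $t=0$ and $t=1$ agree, and so do those of $\sigma_1+s_0$. Hence \eqref{eq:induction} holds with $g_1=\sigma_1-\beta(\rho_1)+s_0-s_1$.

Given $\rho_k$ and $g_k$, fix $\Omega\in\mathcal C_k$. The function $g_k\one_\Omega$ is a solution for $v$ from its values on the bottom of $\Omega$ to its values on the top. Pull these values back by $\Psi_\Omega$. We obtain $f_0,f_1\ge0$ with equal integrals and $\|f_i\|_p^p=\fint_\Omega g_k^p$. Apply Proposition \ref{prop:converter} with $r=\rho_k|_\Omega$, and push the solutions forward to functions $\rho_{k+1},\sigma_{k+1}$ on $\Omega$. They are constant on the children of $\Omega$, so by \eqref{eq:persist} they are solutions for $v$ too. Comparing the data at the bottom and the top, we get
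\[
\dv\big((\rho_{k+1}-\rho_k)\one_\Omega u\big)=0,\qquad \dv\big((\sigma_{k+1}-\beta(\rho_k)-g_k)\one_\Omega u\big)=0.
\]
We sum over $\Omega$; the estimates below show that the sums converge in $L^p$. This gives \eqref{eq:induction} for $k+1$, with
\[
g_{k+1}=\big(\sigma_{k+1}-\beta(\rho_{k+1})\big)+(s_k-s_{k+1}).
\]

\subsection{Estimates for the density}

Constants may now depend on $\beta$. Set
\[
E_k=\sum_{\Omega\in\mathcal C_k}\int_\Omega\Big(\theta_\Omega(1+|\rho_k|^p)+\theta_\Omega^{1-p}g_k^p\Big)\ge\|g_k\|_p^p.
\]
By \eqref{eq:conv2}, $\|\rho_{k+1}-\rho_k\|_p^p\le CE_k$. To bound $E_{k+1}$, observe that \eqref{eq:theta} gives, on a child $\Omega'$ of $\Omega$,
\[
\theta_{\Omega'}\le\omega+\tau_\Omega,\qquad \theta_{\Omega'}^{1-p}g_{k+1}^p\le C\omega^{1-p}\big(\sigma_{k+1}-\beta(\rho_{k+1})\big)^p+C\tau_\Omega^{1-p}\tau_{\Omega'}^{-\alpha}(s_k-s_{k+1})^p.
\]
The terms containing $\omega$ are read as zero where $\omega=0$, and they are controlled by \eqref{eq:conv2}. By \eqref{eq:sk}, H\"older's inequality and \eqref{eq:S}, the integral of the last term over $\Omega$ is at most $C\tau_\Omega^{1-\alpha}\int_\Omega|T|^p$. Therefore
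\[
E_{k+1}\le C\eta_{k+1}E_k+C\zeta^k\big(1+\|T\|_p^p+\|\rho_{k+1}\|_p^p\big).
\]
The same computation shows that $E_1<\infty$.

Put $x_k=E_k^{1/p}$ and $N_k=1+\|T\|_p+\|\rho_k\|_p$. For large $k$,
\[
N_{k+1}\le N_k+C_1x_k,\qquad x_{k+1}\le\tfrac14x_k+C\zeta^{k/p}N_{k+1}.
\]
So $N_k+2C_1x_k$ grows at each step by a factor of at most $1+C\zeta^{k/p}$. Hence $N_k$ is bounded and $\sum_kx_k<\infty$. It follows that $\rho_k\to\rho$, $\beta(\rho_k)\to\beta(\rho)$ and $g_k+s_k\to0$ in $L^p$. Passing to the limit in \eqref{eq:induction} proves Theorem \ref{thm:B}(a). \qed

\section{The rigid case}

It remains to prove Theorem \ref{thm:B}(b). If $p>1$, we decrease $q$ until equality holds in \eqref{eq:rangeB}. Then $1<q<n$ and $\alpha:=q/p'=(n-q)/(n-1)$. If $p=1$, then $q>n$, and we set $\alpha=0$. In both cases, for all $M,b,r>0$,
\begin{equation}\label{eq:hedberg}
\int_0^r\min\big\{M,(br^n\ell^{-n})^{1/q}\big\}\,d\ell\le Cr(b+M^\alpha).
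\end{equation}
Indeed, the left-hand side is at most $Crb^{1/n}M^{1-q/n}$ if $q<n$, as in \cite{Hed}, and at most $Crb^{1/q}$ if $q>n$.

Let $u\in W^{1,q}\cap L^{p'}$ be divergence-free, with flow $X_s$. Let $M$ be the sum of the maximal function of $|\nabla u|$ and of its $d$ maximal functions within coordinate hyperplanes. Then $M\in L^q$ and $G:=M^\alpha\in L^{p'}$.

Choose a null Borel set $\mathcal N$ such that, for $z\notin\mathcal N$, $u$ is Sobolev on the coordinate hyperplanes through $z$, and $u(z)$ is its Lebesgue value both in $\T^d$ and in these hyperplanes. Put $M=\infty$ on $\mathcal N$. For $z\notin\mathcal N$ and any ball $B$ of radius $r$ within distance $Cr$ of $z$,
\begin{equation}\label{eq:poincare}
\Big|u(z)-\fint_{B_r(z)}u\Big|\le\int_0^r\fint_{B_\ell(z)}|\nabla u|\,d\ell,\qquad \Big|u(z)-\fint_Bu\Big|\le C'rM(z).
\end{equation}
The same holds for discs in the coordinate hyperplanes through $z$.

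\begin{lemma}\label{lem:curves}
For almost every $x$ with $u(x)\ne0$ the following holds. Let $\gamma:[0,1]\to\T^d$ be an integral curve of $u$ that avoids $\mathcal N$ at almost every time and satisfies $\int_0^1G(\gamma)\,ds<\infty$. If $\gamma(s_0)=x$, then $\gamma(s)=X_{s-s_0}(x)$ for all $s$.
\end{lemma}

\begin{proof}
\emph{Step 1: good trajectories.} Write $X(s)=X_s(x)$. Since the flow preserves measure, for almost every $x$ the functions $M(X)$ and $|\nabla u|^q(X)$ are locally integrable in $s$. Also, along a fixed sequence of radii $R\to0$,
\begin{equation}\label{eq:averages}
\fint_{B_R(X(s))}|\nabla u|^q\to|\nabla u|^q(X(s))\qquad\text{in }L^1_{\rm loc}(ds).
\end{equation}
For $\phi\in C_c^\infty(\R^d)$, the function $\phi(u)$ is bounded and $\dv(\phi(u)u)=\nabla\phi(u)\cdot(\nabla u\,u)\in L^1$. Apply (F1) to countably many such $\phi$. It follows that $u(X(s))$ has a representative $U(s)$ that solves $\dot U=\nabla u(X)U$ as long as it is finite. By Gr\"onwall's inequality, $U$ is continuous on $\R$, and it either never vanishes or vanishes identically. We are in the first case.

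Apply the second inequality in \eqref{eq:poincare} at $z=X(s')$ and average over $|s'-s|<r$. We find, locally uniformly in $s$,
\begin{equation}\label{eq:uniform}
\sup_{|z-X(s)|\le r}\Big|\fint_{B_r(z)}u-U(s)\Big|\to0\qquad\text{as }r\to0.
\end{equation}
In particular, $u(X(s))=U(s)$ whenever $X(s)\notin\mathcal N$. So as long as $\gamma$ stays on the curve $X$, it runs along it with the same speed. By connectedness and time reversal, it suffices to prove the following: if $\gamma$ meets $X$, say at time $0$ for both, then it stays on $X$ for a short time.

\emph{Step 2: a thin tube.} After permuting and reflecting coordinates, $U_d\ge2c>0$ near $s=0$. There $X$ is a $C^1$ graph $y=\varphi(t)$. Let $\bar u(t)$ be the value of $U$ at $(\varphi(t),t)$. For $z=(y,t)$ put
\[
\mathsf r(z)=|y-\varphi(t)|,\qquad W(z)=|u(z)-\bar u(t)|.
\]
The constants below depend on $c$ and on local bounds for $U$, but not on $\e$ or $r$.

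Let $\e>0$. Choose an interval $I$ around the initial value of $t$, so short that $\int(M+|\nabla u|^q)(X)\,ds<\e$ on a neighbourhood of the corresponding arc. Choose $\delta>0$ such that $\gamma_d\in I$ on $[0,\delta]$ and $\int_0^\delta G(\gamma)<\e$. Suppose that $\mathsf r(\gamma)$ does not vanish identically on $[0,\delta]$. Then, for every small $r$, it reaches the value $r$ at a first time $s_1\le\delta$.

Let $Z=\{t\in I,\ \mathsf r\le r\}$ and let $Z'$ be its $r$-neighbourhood. Each point of $Z'$ lies in $B_{C_0r}(X(s))$ for a set of $s$ of measure at least $r$. Take $C_0r$ small and in the sequence of \eqref{eq:averages}. Then $\int_{Z'}|\nabla u|^q\le C\e r^n$. Hence the function
\[
k(t)=M(\varphi(t),t)+r^{-n}\int_{|y-\varphi(t)|<2r}|\nabla u|^q(y,t)\,dy
\]
satisfies $\int_Ik\le C\e$. By \eqref{eq:poincare} on discs and \eqref{eq:hedberg} with $b=Ck(t)$,
\begin{equation}\label{eq:W1}
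W(z)\le C_1r\big(k(t)+G(z)\big)\qquad\text{for }z\in Z\setminus\mathcal N.
\end{equation}

Let $\mathcal B$ be the set of $z\in Z$ such that $\int_{B_\ell(z)}|\nabla u|^q>\kappa r^{n-1}\ell$ for some $\ell\le r$. For $z\in Z\setminus(\mathcal B\cup\mathcal N)$, we use \eqref{eq:poincare}, \eqref{eq:uniform}, and \eqref{eq:hedberg} with $b=C\kappa/r$. They give $W(z)\le C(\kappa+rG(z))+o(1)$. Fix $\kappa$ so small that, for small $r$,
\begin{equation}\label{eq:W2}
W(z)\le c\quad\text{or}\quad W(z)\le CrG(z)\qquad\text{for }z\in Z\setminus(\mathcal B\cup\mathcal N).
\end{equation}
By Vitali's lemma, $\mathcal B$ is covered by balls whose radii have sum at most $Cr^{1-n}\int_{Z'}|\nabla u|^q\le C\e r$.

\emph{Step 3: a barrier.} Along $\gamma$ we have $\frac d{ds}\mathsf r(\gamma)\le C_2W(\gamma)$. Define
\[
\Phi(y,t)=\mathsf r(y,t)-\frac{C_2}c\int_{\inf I}^t\min\{c,C_1rk(t')\}\,dt'.
\]
This function is Lipschitz uniformly in $r$, and $\Phi(\gamma(s_1))-\Phi(\gamma(0))\ge r-C\e r$.

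We claim that $\frac d{ds}\Phi(\gamma)\le CrG(\gamma)$ at almost every time $s<s_1$ with $\gamma(s)\notin\mathcal B$. If $W\le c$, then $u_d\ge c$, and $W\le\min\{c,C_1rk\}+C_1rG$ by \eqref{eq:W1}; this gives the claim. If $W>c$, then $|u_d|\le CW$, and the claim follows from \eqref{eq:W2}.

The absolutely continuous function $\Phi\circ\gamma$ takes almost every value between $\Phi(\gamma(0))$ and $\Phi(\gamma(s_1))$ at a point where its derivative is positive. The area formula therefore gives
\[
r-C\e r\le|\Phi(\mathcal B)|+Cr\int_0^\delta G(\gamma)\,ds\le C\e r.
\]
This is a contradiction for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Let $0\le\varrho\in L^\infty(0,1;L^p)$ solve $\partial_s\varrho+\dv(\varrho u)=0$, and represent it by (F2). Almost every curve satisfies $\int G(\gamma)<\infty$ and spends no time in a given null set. Such a curve either passes through a point to which Lemma \ref{lem:curves} applies, or it is constant at a zero of $u$. By Step 1 above, the flow fixes almost every zero of $u$. So almost every curve is a trajectory of $X_s$, and $\varrho$ is transported by the flow.

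Now let $(\rho,u)$ solve \eqref{eq:system} with $T\in L^p$. By coercivity, $\beta(\xi)\ge D|\xi|-C$ for some $D>0$. The functions
\[
\varrho_\pm(s,x)=\beta(\rho(x))+C\pm D\rho(x)+\int_0^sT^-(X_{-s'}(x))\,ds'+\int_0^{1-s}T^+(X_{s'}(x))\,ds'
\]
are nonnegative and belong to $L^\infty(0,1;L^p)$. They solve the continuity equation with source $T+T^--T^+=0$. Hence both are transported by the flow, and so is their difference $2D\rho$. Thus $\rho$, and with it $\beta(\rho)$, is invariant under the flow. By (F1), $T=\dv(\beta(\rho)u)=0$.
\end{proof}

\end{document}
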